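# Sharp bounds for the length of a finite group in terms of coprime fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a soluble group $A$ act coprimely on a finite group $G$, and let $\alpha(A)$ be the number of prime factors of $|A|$, counted with multiplicity. We prove that the generalized Fitting height satisfies $h^*(G)\le h^*(C_G(A))+2\alpha(A)$. We also prove that the nonsoluble length satisfies $\lambda(G)\le\lambda(C_G(A))+\alpha(A)$. Both bounds are best possible. They replace exponential bounds of Khukhro and Shumyatsky, and the first extends Turull's theorem from soluble groups to all finite groups.

## 1. Introduction

All groups are finite. The *generalized Fitting height* $h^*(G)$ is the least $h$ with $F_h^*(G)=G$, where $F_0^*(G)=1$ and $F_{i+1}^*(G)/F_i^*(G)=F^*(G/F_i^*(G))$. For soluble groups it is the Fitting height $h(G)$. The *nonsoluble length* $\lambda(G)$ is the least number of nonsoluble factors in a normal series whose factors are soluble or direct products of nonabelian simple groups.

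**Previous results.** Let $A$ be soluble, let it act coprimely on $G$, and put $\alpha=\alpha(A)$. For soluble $G$, Thompson [Th2] bounded $h(G)$ in terms of $h(C_G(A))$ and $\alpha$, and Kurzweil [Ku] found the first linear bound. Turull [Tu1] proved
$$h(G)\le h(C_G(A))+2\alpha,$$
and showed in [Tu2] that equality occurs for every soluble $A$.

For arbitrary $G$, the best bounds we know of are those of Khukhro and Shumyatsky [KS]:
$$h^*(G)\le 9^\alpha h^*(C_G(A))+\frac{9^\alpha-1}{8},\qquad \lambda(G)\le 2^\alpha\bigl(\lambda(C_G(A))+1\bigr)-1 .$$
They derived the first from the inclusion $F^*(C_G(A))\le F_9^*(G)$ for $|A|$ prime. They expressed the hope that it could be improved as in the soluble case.

**New results.** We determine the optimal bounds.

**Theorem A.** *If a soluble group $A$ acts on a group $G$ of coprime order, then*
$$h^*(G)\le h^*(C_G(A))+2\alpha(A).$$

By [Tu2], this is best possible for every soluble $A$.

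**Theorem B.** *If a group $A$ acts on a group $G$ of coprime order, then*
$$\lambda(G)\le\lambda(C_G(A))+\alpha(A).$$
*Equality occurs for all values of $\lambda(C_G(A))$ and $\alpha(A)$.*

The proof of Theorem A also improves the inclusion quoted above.

**Corollary C.** *If $\varphi$ is an automorphism of $G$ of prime order not dividing $|G|$, then $F^*(C_G(\varphi))\le F_5^*(G)$.*

We do not know whether $5$ can be replaced by $4$, which is Thompson's value for soluble groups.

**Method and credit.** For $|A|$ prime we descend the generalized Fitting series of $G$ and show that the centralizer loses at most two levels in total. Turull's towers of subgroups are replaced by a condition on characters of groups of class two, which can be carried through both nilpotent and semisimple layers. Turull's theorem is not used, so we also obtain a proof of it.

Several ideas come from earlier work.

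- The use of linear functionals not fixed by the automorphism, in Proposition 3.4, follows an idea of Turull [Tu1].
- Lemma 3.2 uses the counting method of Hall–Higman [HH] and Shult [Sh]. Its exceptional cases are the Fermat and half-Fermat cases that appear in Flavell [F1].
- Lemma 6.1 is a permutation analogue of the main theorem of [F1].
- Diagonal subgroups are used as in [KS].

The classification of finite simple groups enters through Lemma 2.2, Schreier's conjecture and, for Theorem B only, a theorem of Liebeck and Saxl.

## 2. Preliminaries

Throughout, $R=\langle\varphi\rangle$ has prime order $p$. An *$R$-group* is a $p'$-group on which $R$ acts, possibly trivially. We use the standard facts on coprime action freely. If an $R$-group is nonsoluble, then $p$ is odd, by the Feit–Thompson theorem.

A group $H$ is *quasinilpotent* if $H=F^*(H)$. In that case $H/C_H(O_r(H))$ is an $r$-group for every prime $r$. Write $\gamma(H)$ for the smallest normal subgroup of a group $H$ with quasinilpotent quotient. The operator $\gamma$ commutes with epimorphisms, and $h^*(H)\le n$ if and only if $\gamma^n(H)=1$. Recall that a subnormal subgroup either contains or centralizes any given component.

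**Lemma 2.1.** *Let $K$ be a normal subgroup of a group $C$.*

(a) *If $Y\le O_r(C)$ is normalized by an $r'$-subgroup $X\le K$, then $[Y,X]\le\gamma(K)$.*

(b) *If $D$ is a component of $C$ and $K\not\le DC_C(D)$, then $D\le\gamma(K)$.*

(c) *If $C=OU$, where $O$ is a normal $r$-subgroup and $U\le C$, then $\gamma^n(U)\le\gamma^n(C)$ for all $n$.*

*Proof.* (a) We have $[Y,X]\le O_r(K)$ and $[Y,X]=[Y,X,X]$, and $X$ centralizes $O_r(K/\gamma(K))$.

(b) Since $K$ does not centralize $D$, we have $D\le K$. Suppose $D\not\le\gamma(K)$. Then $[D,\gamma(K)]=1$, and $D$ maps onto a component of the quasinilpotent group $K/\gamma(K)$. So each element of $K$ has the form $dy$ with $d\in D$ and $[D,y]\le\gamma(K)$. The three subgroups lemma gives $[D,y]=1$, a contradiction.

(c) This is a case of a lemma of Bryant, Bryce and Hartley [BBH]. We may assume $n\ge1$ and $\gamma^n(C)=1$. Put $F=F^*(C)=O(U\cap F)$. An $r'$-element $y=ou$ of $F$ centralizes $O$, so it is the $r'$-part of $u\in U$. Thus $U\cap F$ contains $O^r(F)$. It is therefore subnormal in $F$, and so quasinilpotent. Since $U/(U\cap F)\cong C/F$, we get $h^*(U)\le n$. ∎

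**Lemma 2.2.** *Let $S$ be a nonabelian simple $p'$-group.*

(a) *$\operatorname{Out}(S)$ has a normal Sylow $p$-subgroup.*

*Suppose that $R$ acts nontrivially on $S$. Then $S$ is of Lie type, $R$ is conjugate to a group of field automorphisms, and the following hold.*

(b) *No nontrivial $R$-invariant $p'$-subgroup of $\operatorname{Aut}(S)$ centralizes $C_S(R)$.*

(c) *Either $F^*(C_S(R))$ is nonabelian simple, or $C_S(R)=N\rtimes U_0$ is one of these Frobenius groups:*

| $S$ | $\mathrm{PSL}_2(2^p)$ | $\mathrm{PSL}_2(3^p)$ | $\mathrm{Sz}(2^p)$ | $\mathrm{PSU}_3(2^p)$ |
|---|---|---|---|---|
| $N\rtimes U_0$ | $3:2$ | $2^2:3$ | $5:4$ | $3^2:Q_8$ |

*Proof.* For all but (a), see [GLS, Theorem 7.1.2] and [F2, Theorem 4.1(b),(e)].

For (a) we may assume that $S$ is of Lie type. By [GLS, Theorem 2.5.12], a Sylow $p$-subgroup of $\operatorname{Out}(S)$ consists of field automorphisms and commutes with all field and graph automorphisms. It also centralizes $\operatorname{Outdiag}(S)$, because that group has order less than $p$. Indeed, it is trivial for Suzuki groups. In all other cases $p\ge5$, and the order is at most $4$ unless $S$ is $\mathrm{PSL}_n$ or $\mathrm{PSU}_n$ with $n\ge5$. There the order is at most $n$, and $n<p$ since $\operatorname{Alt}(n)\le S$. ∎

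**Lemma 2.3.** *Let $G$ be an $R$-group, $C=C_G(R)$, and $L$ a component of $G$ with $L^\varphi\ne L$. Then*
$$D_L=\{uu^\varphi\cdots u^{\varphi^{p-1}}:u\in L\}$$
*is a component of $C$. Moreover $N_C(D_L)\le N_G(L)$ and $D_LC_C(D_L)\le LC_G(L)$.*

*Proof.* The subnormal subgroup $\langle L^R\rangle$ is a central quotient of the direct product of the $L^{\varphi^i}$. By coprime action, its fixed-point subgroup is $D_L$. So $D_L$ is quasisimple and subnormal in $C$.

An element of $N_C(D_L)$ permutes the $L^{\varphi^i}$. It has $p'$-order and commutes with the $p$-cycle induced by $\varphi$, so it normalizes $L$. If it centralizes $D_L$, then it centralizes $L/Z(L)$ and hence $L$. Finally, $D_L\le LC_G(L)$. ∎

## 3. Groups of class two

In this section $k$ is algebraically closed. In characteristic not dividing the group order, we identify irreducible modules with ordinary irreducible characters by means of Brauer characters.

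A faithful irreducible character of a $q$-group of class at most $2$ vanishes off the centre, and so is determined by its central character. Together with Clifford theory, this gives the following standard fact.

> **(†)** Let $Q\trianglelefteq\Gamma$ be a $q$-group of class at most $2$, with $\Gamma/Q$ cyclic and $Z(Q)\le Z(\Gamma)$. Let $W$ be an irreducible $k\Gamma$-module that is faithful for $Q$, where $\operatorname{char}k\ne q$. Then $W$ is irreducible for $Q$, and a transversal of $Z(Q)$ in $Q$ is a basis of $\operatorname{End}(W)$.

**Lemma 3.1.** *Let $Q$ be an $R$-group of class at most $2$ with $[Z(Q),R]=1$, and put $E=[Q,R]$. Then $[E,C_Q(R)]=1$ and $C_E(R)=Z(E)=E\cap Z(Q)$. In particular, $E$ is trivial or nonabelian.*

*Proof.* The first assertion follows from the three subgroups lemma. Since $Q=EC_Q(R)$, it gives $Z(E)=E\cap Z(Q)\le C_E(R)$. Since $E=[E,R]$, we have $C_E(R)\le E'\le Z(Q)$. ∎

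**Lemma 3.2.** *Let $E\le GL(W)$ be an irreducible $q$-group of class $2$, where $q\ne p$ and $\operatorname{char}k\ne p,q$. Suppose that $R\le GL(W)$ normalizes $E$ and is fixed-point-free on $E/Z(E)$.*

(a) *If $C_W(R)=0$, then $q=2$.*

(b) *Let $x\in GL(W)$ commute with $R$ and induce on $E$ an automorphism of $p'$-order $m>1$, all of whose nontrivial powers are fixed-point-free on $E/Z(E)$. If $x$ centralizes $C_W(R)$, then $m=2$.*

*Proof.* In (a) put $x=1$ and $m=1$. Let $d=\dim W>1$. The group $\langle x,\varphi\rangle$ acts on $\operatorname{End}(W)$ as a cyclic group of order $mp$. By (†), $\operatorname{End}(W)$ is the direct sum of the trivial module $k$ and a free module of rank $e=(d^2-1)/(mp)>0$.

Let $W_i$ ($i\in\mathbb Z/p$) be the eigenspaces of $\varphi$, with $W_0=C_W(R)$, and put $a_i=\dim W_i$. Then
$$\sum_i a_i^2=1+me,\qquad \sum_i a_ia_{i+j}=me\quad(j\ne0).$$
Thus $\sum_i(a_i-a_{i+j})^2=2$, and any two of the $a_i$ differ by at most $1$.

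(a) Here all $a_i\le1$, so $d=\sum a_i^2=1+(d^2-1)/p$. Hence $d=p-1$, which forces $q=2$.

(b) Let $c_i$ be the dimension of the centralizer of $x$ in $\operatorname{End}(W_i)$. Then $\sum c_i=1+e$, so
$$\sum_i(mc_i-a_i^2)=m-1.$$
Since $x^m$ is scalar, the minimal polynomial of $x$ has degree at most $m$. By the Jordan form, $c_i$ is a sum of squares of at most $m$ positive integers whose sum is $a_i$. So $c_i\ge a_i$ and $mc_i\ge a_i^2$. The term with $i=0$ equals $(m-1)a_0^2$, whence $a_0\le1$.

If $a_0=0$, then all $a_i\le 1$ and $c_i=a_i^2$. This gives $1+e=1+me$, which is false. So $a_0=1$, and for $i\ne0$ we have $a_i\le2$ and $a_i^2=mc_i\ge ma_i$. Some such $a_i$ is nonzero, so $m=2$. ∎

**Definition.** Let $P$ be an $R$-group of prime power order and class at most $2$. A character $\chi\in\operatorname{Irr}(P)$ is *good* if every irreducible $\mathbb C[PR]$-module lying over $\chi$ has a nonzero $R$-fixed vector.

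**Lemma 3.3.** *Let $P$ and $\chi\in\operatorname{Irr}(P)$ be as in the definition.*

(a) *If $\chi$ is not $R$-invariant, then it is good. If $\chi$ is good, then $[P,R]\not\le\ker\chi$, and the converse holds when $|P|$ is odd.*

(b) *Let $\chi$ be good, and let $W$ be an irreducible $k[PR]$-module over $\chi$, where $\operatorname{char}k\nmid|PR|$. An element of $C_P(R)$ that centralizes $C_W(R)$ lies in $\ker\chi$.*

(c) *Let the $R$-group $Q$ be a $q$-group of class at most $2$, with $q\nmid|P|$, and let $QR$ act on $P$, extending the action of $R$. If $\chi$ is not good, then $[Q_\chi,R]$ centralizes $P/\ker\chi$, where $Q_\chi$ is the stabilizer of $\chi$.*

*Proof.* If $\chi$ is not invariant, the irreducible $PR$-module over $\chi$ is induced from $P$. Its $R$-fixed space affords the restriction of $\chi$ to $C_P(R)$. All assertions follow in this case.

So let $\chi$ be invariant. Factor out $\ker\chi$, in (c) first replacing $Q$ by $Q_\chi$. Then $[Z(P),R]=1$, and Lemma 3.1 applies to $E=[P,R]$.

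(a) If $E=1$, we can let $R$ act by nontrivial scalars, so $\chi$ is not good. Suppose $E\ne1$. In any irreducible $PR$-module over $\chi$, the group $Z(E)$ acts faithfully by scalars. So an irreducible $ER$-submodule is faithful and irreducible for $E$, by (†). If $|P|$ is odd, Lemma 3.2(a) gives a fixed vector.

(b) The module $W$ is irreducible for the central product $P=EC_P(R)$, so it is homogeneous for $C_P(R)$. Its nonzero submodule $C_W(R)$ therefore has the same kernel in $C_P(R)$.

(c) Put $B=[Q_\chi,R]$. If $R$ centralizes $P$, then so does $B$. Otherwise $P$ is a $2$-group by (a), so $q$ is odd.

Choose an extension $\psi$ of $\chi$ to $PR$ without $R$-fixed vectors. By coprimeness, $\chi$ extends to a character $\hat\chi$ of $P\rtimes BR$. After multiplying by a linear character of $R$, we may assume that $\hat\chi$ extends $\psi$ [Is, 6.28 and 6.17]. Then no constituent of $\hat\chi|_B$ is good. By (a), $B=[B,R]\le\ker\hat\chi$. Hence $[P,B]\le P\cap\ker\hat\chi=1$. ∎

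**Definition.** Let $x$ have $p'$-order, and let $\langle x\rangle\times R$ act on a $q$-group $Q$, where $q\ne p$ and $x$ induces a $q'$-automorphism. The pair $(x,Q)$ is *special* if:

1. $\Phi(Q)\le Z(Q)$, and $Q/\Phi(Q)$ is an irreducible $\langle x\rangle R$-module on which both $x$ and $R$ act nontrivially;
2. $x$ centralizes $C_Q(R)$;
3. $[Q,x^2]\ne1$ or $C_Q(R)=1$.

These conditions pass to every nontrivial quotient of $Q$ by an invariant normal subgroup.

**Proposition 3.4.** *Let $p,q,r$ be distinct primes. Let $Q$ be a $q$-group and $P$ an $r$-group, both of class at most $2$. Let $\Gamma=Q\rtimes(\langle x\rangle\times R)$ act on $P$, where $x$ has $p'$-order. Let $\Lambda\subseteq\operatorname{Irr}(P)$ be a $\Gamma$-invariant set whose kernels intersect trivially. Assume one of the following.*

(a) *$x=1$, a good character $\theta$ of $Q$ occurs in some $\Gamma$-composition factor of $P$, and $X$ is a subgroup of $C_Q(R)$ with $X\not\le\ker\theta$.*

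(b) *$(x,Q)$ is special, $[P,Q]\ne1$, and $X=\langle x\rangle$.*

*Then there is a good $\chi\in\Lambda$ with $[C_P(R),X]\not\le\ker\chi$.*

*Proof.* **Reductions.** Let $P_0\le P$ be $\Gamma$-invariant. If $\chi|_{P_0}$ has a good constituent, then $\chi$ is good, directly from the definition. So we may take $P$ minimal subject to (a), or to (b), replacing $\Lambda$ by the set of constituents of the restrictions.

Then $V=P/\Phi(P)$ is an irreducible $\Gamma$-module. In case (a) this follows from Maschke's theorem, and $\theta$ occurs in $V$. In case (b) it holds because $P=[P,Q]$ and $Q$ centralizes every proper invariant subgroup.

Let $k=\overline{\mathbb F}_r$, and let $W$ be an irreducible $k\Gamma$-submodule of $V\otimes k$, chosen over $\theta$ in case (a). We have $C_Q(W)=C_Q(V)=C_Q(P)$, and we factor out this subgroup. Put $E=[Q,R]\ne1$ and $T=[Z(Q),R]$.

If $T\ne1$, then $C_W(T)=0$. If $T=1$, then $Z(Q)\le Z(\Gamma)$, so $W$ is irreducible for $Q$ by (†), and Lemma 3.1 applies.

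For $\chi\in\Lambda$, let $U_\chi\le W^*$ consist of the restrictions to $W$ of the functionals on $V\otimes k$ that vanish on the image of $\ker\chi$. A nontrivial $\chi$ has $(\ker\chi)\Phi(P)\ne P$, and $V$ is irreducible, so the spaces $U_\chi$ span $W^*$.

Let $W_0\le W$ be the common annihilator of the $U_\chi$ with $\chi$ good. It is invariant under $\langle x\rangle R$. Suppose the proposition is false. Then
$$[C_W(R),X]\le W_0.\tag{1}$$

**Claim.** *If $W_0\ne0$, then $T=1$, and $W_0$ is centralized by a nontrivial abelian $R$-invariant subgroup $B\le E$ with $B\cap Z(Q)=C_B(R)=1$.*

Choose $\chi\in\Lambda$, $\mu\in U_\chi$ and $w_0\in W_0$ with $\mu(w_0)\ne0$. Then $\chi$ is not good, so it is $R$-invariant. For an $R$-invariant subgroup $H\le Q$, put $B_H=[H_\chi,R]$. We have
$$\mu(wb)=\mu(w)\quad(w\in W,\ b\in B_H),\qquad \mu(W_0g)=0\quad(g\in H\setminus C_H(R)B_H).\tag{2}$$
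The first statement is Lemma 3.3(c). For the second, the functional $w\mapsto\mu(wg)$ belongs to $U_{\chi'}$, where $\chi'=\chi^{g^{-1}}$. If it is nonzero on $W_0$, then $\chi'$ is not good, so it is $R$-invariant. The coset $H_\chi g^{-1}$ is then $R$-invariant and contains a fixed point of $R$. Hence $g\in C_H(R)H_\chi=C_H(R)B_H$.

Take $H=T$. Since $C_T(R)=1$, (2) gives
$$\mu\Bigl(\sum_{g\in T}w_0g\Bigr)=|B_T|\,\mu(w_0)\ne0.$$
So $C_W(T)\ne0$, and $T=1$.

Now take $H=Q$ and $B=B_Q\le E$. Since $B$ fixes $\mu$ and $Z(Q)$ acts faithfully by scalars, $B\cap Z(Q)=1$. Hence $B$ is abelian, and $C_B(R)=1$ by Lemma 3.1. Also $M=C_Q(R)B$ is a subgroup with $B\le Z(M)$.

For $w\in W_0$, $b\in B$ and $g\in Q$ we have $\mu(wbg)=\mu(wg)$. Indeed, both sides vanish if $g\notin M$, and $bg=gb$ if $g\in M$. Since $W$ is irreducible for $Q$, it follows that $wb=w$.

Finally, suppose $B=1$. Then $g\mapsto\mu(w_0g)$ is supported on $C_Q(R)$, which $E$ centralizes. So for $e\in E$ the identity $\mu(w_0e^{-1}fe)=\mu(w_0f)$ holds for all $f\in Q$, and by linearity for all $f\in\operatorname{End}(W)$. This forces $w_0e^{-1}\in kw_0$. Thus $E'$ fixes $w_0$. But $E'$ is a nontrivial group of scalars, by Lemma 3.1. This proves the Claim.

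**Case (a).** By (1) and Lemma 3.3(b), $W_0\ne0$. Take $B$ from the Claim and put $W'=[W,B]\ne0$. This space is invariant under $C_Q(R)R$. Since $R$ permutes the nontrivial weights of $B$ freely, $C_{W'}(R)\ne0$. By (1),
$$[C_{W'}(R),X]\le W'\cap C_W(B)=0.$$
But $W$ is a faithful homogeneous $C_Q(R)$-module, because it is irreducible for the central product $EC_Q(R)$. So $X=1$, a contradiction.

**Case (b).** Suppose $W_0\ne0$. By the Claim, the $\langle x\rangle R$-invariant subgroup $C_Q(W_0)$ is not contained in $Z(Q)$, hence not in $\Phi(Q)$. So it equals $Q$, contrary to $C_W(Q)=0$. Therefore $W_0=0$, and $x$ centralizes $C_W(R)$ by (1).

Suppose $T\ne1$. Then $R$ fixes no weight of $T$ on $W$. It also stabilizes no $\langle x\rangle$-orbit of weights, since these orbits have $p'$-size. So $W=\bigoplus_{i=0}^{p-1}W_1\varphi^i$ for some $x$-invariant subspace $W_1$, and $W_1\cong C_W(R)$ as $\langle x\rangle$-modules. Then $x$ centralizes $W$, and so does $Q=[Q,x]$, a contradiction.

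Hence $T=1$ and $C_Q(R)\ge Z(Q)\ne1$. By condition 3, $x$ induces on $Q$ an automorphism of order $m>2$. By condition 1, $Z(Q)=\Phi(Q)$, and both $\varphi$ and the nontrivial powers of this automorphism are fixed-point-free on $Q/Z(Q)$. This contradicts Lemma 3.2(b). ∎

## 4. Components

Let $G$ be an $R$-group and $C=C_G(R)$. From now on, an *irreducible module* means an irreducible $\mathbb F_r[GR]$-module for some prime $r\ne p$.

**Definition.** A subgroup $K\le C$ is *good on* an irreducible module $V$ if there are a prime $q\ne\operatorname{char}V$, an $R$-invariant $q$-subgroup $Q\le G$ of class at most $2$, and a good $\theta\in\operatorname{Irr}(Q)$ occurring in $V$, such that $K\cap Q\not\le\ker\theta$.

This property passes to larger subgroups of $C$.

**Lemma 4.1.** *Let $K\trianglelefteq C$, and let $L$ be a component of $G$ with $K\not\le LC_G(L)$. Then $\gamma(K)\ne1$. Moreover, let $V$ be an irreducible module of characteristic $r$ on which $L$ acts nontrivially.*

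(a) *If $L^\varphi\ne L$, then $\gamma(K)$ is good on $V$.*

(b) *If $L^\varphi=L$, then either $K$ is good on $V$, or some $t$-subgroup $X\le\gamma(K)$, for a prime $t\ne r$, acts nontrivially on $V$. In the latter case, if $t=2$, then $X=[X,b]$ for some $b\in N_K(X)$.*

*Proof.* The kernel of $L$ on $V$ is central in $L$. Each case below also exhibits a nontrivial subgroup of $\gamma(K)$, independently of $V$.

(a) By Lemmas 2.3 and 2.1(b), $D_L\le\gamma(K)$. Choose a prime $q\ne r$ and a noncentral $q$-element $s\in L$. Put $s_i=s^{\varphi^i}$ and $Q=\langle s_0,\dots,s_{p-1}\rangle$. This group is abelian, and $s_0\cdots s_{p-1}\in\gamma(K)$.

Over $\overline{\mathbb F}_r$, the module $V$ has a composition factor $V_0\otimes\cdots\otimes V_{p-1}$ for $\langle L^R\rangle$ with $V_0$ nontrivial. Whenever $V_i$ is nontrivial, $s_i$ has at least two eigenvalues on it. Any choice of eigenvalues $\zeta_i$ of $s_i$ on $V_i$ defines a character of $Q$ occurring in $V$. By Lemma 3.3(a), it suffices to find a nonconstant choice with $\prod\zeta_i\ne1$.

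If $V_1,\dots,V_{p-1}$ are trivial, take $\zeta_0\ne1$. Otherwise, since $p\ge3$, choose $\zeta_1,\dots,\zeta_{p-1}$ not all equal, and then choose $\zeta_0$ so that the product is not $1$.

(b) Put $S=L/Z(L)$ and take $x\in K\setminus LC_G(L)$.

**Case 1: $N=F^*(C_S(R))$ is nonabelian simple.** This includes the case $[S,R]=1$. Let $D$ be the derived subgroup of the preimage of $N$ in $C_L(R)$. It is a component of $C$.

An element of $C_C(D)$ normalizes $L$ and centralizes $N$. It centralizes $C_S(R)$, since $N$ has trivial centralizer there. By Lemma 2.2(b), or trivially if $[S,R]=1$, it centralizes $S$, and hence $L$. Thus $DC_C(D)\le LC_G(L)$, and $D\le\gamma(K)$ by Lemma 2.1(b).

By Burnside's theorem, some odd prime $t\ne r$ divides $|N|$. Take $X$ to be a Sylow $t$-subgroup of $D$.

**Case 2: $C_S(R)=N\rtimes U_0$ is as in Lemma 2.2(c).** Let $\ell\in\{2,3\}$ be the defining characteristic. Take the standard $R$-invariant Borel subgroup of $S$, with torus $T$, and let $Z$ be the centre of its Sylow $\ell$-subgroup. Then $Z\cong(\mathbb F_{\ell^p},+)$, where $R$ acts as the Galois group and $T$ acts as multiplication by the nonzero squares. So $T$ is irreducible on $Z$, and its orbits on the nontrivial characters of $Z$ have length $(\ell^p-1)/(\ell-1)$.

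Since $\dim Z=p$ is odd, every $T$-invariant alternating form on $Z$ is zero. Hence the preimage $\hat Z$ of $Z$ in $L$ is abelian, and $\hat Z=[\hat Z,T]\times Z(L)$. We identify $Z$ with $[\hat Z,T]$. Let $c$ generate $C_Z(R)$, which has order $\ell$.

*We claim that $K$ contains an element $y=cz$, where $z$ is an $\ell$-element of $C_C(L)$.* If $L^x\ne L$, take $y=[c^{-1},x]$.

Suppose $L^x=L$ and $[C_S(R),x]\le N$. After multiplication by an element of $N$, the automorphism induced by $x$ normalizes $U_0$, and hence centralizes it. In all four cases $C_{\operatorname{Aut}(N)}(U_0)=Z(U_0)$. So $x$ induces an inner automorphism of $C_S(R)$, and by Lemma 2.2(b) an inner automorphism of $S$. This contradicts the choice of $x$.

So if $L^x=L$, the normal subgroup $[C_S(R),x]$ has order divisible by $\ell$. It contains the image of $c$, because the subgroups of order $\ell$ in $C_S(R)$ are conjugate. Thus $[C_L(R),x]\le K$ meets $cZ(L)$. Taking the $\ell$-part of an element of the intersection proves the claim.

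Let $t\ne\ell$ be the prime dividing $|N|$, and put $Y=O_t(C_L(R))\le O_t(C)$. Then $Y$ maps onto $N$. The subgroup $X=[Y,y]$ is not central in $L$, satisfies $X=[X,y]$, and lies in $\gamma(K)$ by Lemma 2.1(a). If $r=\ell$, this gives the second alternative, with $b=y$.

Let $r\ne\ell$, and put $Q=Z\langle z\rangle$, an abelian $R$-invariant $\ell$-group. Choose an eigenspace of $z$ on $V\otimes\overline{\mathbb F}_r$, with eigenvalue $\zeta$, on which $L$ acts nontrivially. The weights of $Z$ on it include a $T$-orbit of length $\ell^{p-1}+\dots+\ell+1$. At most $\ell^{p-1}$ of these weights $\nu$ satisfy $\nu(c)\zeta=1$, and at most $\ell-1$ are $R$-invariant. Since $p\ge3$, some weight does neither. It gives a character of $Q$ occurring in $V$ that is not $R$-invariant and is nontrivial on $y$. So $K$ is good on $V$. ∎

## 5. Proof of Theorem A

For an $R$-group $G$ with $C=C_G(R)$, put $K_n=\gamma^n(C)$ for $n\ge0$ and $K_n=C$ for $n<0$. By coprime action, $K_n$ maps onto the corresponding subgroup of any quotient of $G$ by an $R$-invariant normal subgroup. A family of irreducible modules is *faithful* if their kernels in $G$ intersect trivially.

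**Proposition 5.1.** *Let $h=h^*(G)\ge1$, and suppose that $G/F^*_{h-1}(G)$ has odd prime order and is centralized by $R$. Then every faithful family $\mathcal V$ of irreducible modules has a member $V$ satisfying one of the following.*

- $(\mathrm I_h)$ *For some prime $t\ne\operatorname{char}V$, a $t$-subgroup $X\le K_{h-1}$ acts nontrivially on $V$. If $t=2$, then $X=[X,b]$ for some $b\in K_{h-2}$ normalizing $X$.*
- $(\mathrm{II}_h)$ *There is a special pair $(x,Q)$ with $x\in K_{h-2}$ and $Q\le O_q(G)$, such that $Q$ acts nontrivially on $V$.*
- $(\mathrm{III}_h)$ *$K_{h-3}$ is good on $V$.*

If a subgroup of $O_q(G)$ acts nontrivially on an irreducible module $V$, then $q\ne\operatorname{char}V$. We use this without further mention.

*Proof.* For $h=1$, condition $(\mathrm I_1)$ holds with $X=G$. Now let $h^*(G)=h+1$, put $F=F^*(G)$, and assume the result for $\bar G=G/F$.

**Step 1: a faithful family for $\bar G$.** For each prime $r$, let $P_r$ be a Thompson critical subgroup of $O_r(G)$ [Go, Theorem 5.3.11]. It is characteristic of class at most $2$, and every nontrivial $r'$-automorphism of $O_r(G)$ acts nontrivially on it.

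For each isomorphism type of nonabelian simple $p'$-group fix a representative $S_0$. Let $J(S_0)\le\operatorname{Aut}(S_0)$ be the preimage of the Sylow $p$-subgroup of $\operatorname{Out}(S_0)$. Let $\Omega$ be the set of pairs $(L,[f])$, where $L$ is a component of $G$ and $[f]$ is an isomorphism $S_0\to L/Z(L)$ taken modulo $J(S_0)$. The group $GR$ acts on $\Omega$. Since $J(S_0)$ is normal by Lemma 2.2(a),
$$g\in G\text{ fixes }(L,[f])\iff g\in LC_G(L),\qquad \varphi\text{ fixes }(L,[f])\iff L^\varphi=L.\tag{3}$$

Choose a prime $s\equiv1\pmod p$ not dividing $|G|$. Let $\Pi$ be the permutation module $\mathbb F_s\Omega$ tensored with a nontrivial linear character of $GR/G$. Because of this twist, every vector of $C_\Pi(R)$ is supported on the points moved by $R$.

Let $\mathcal W$ consist of the $GR$-composition factors of $\Pi$ and of all the $P_r$. Their common kernel $H$ in $G$ contains $F$. By (3), $H=E(G)H_0$ with $H_0=C_H(E(G))$. Also $H_0$ induces an $r$-group on each $P_r$, and hence on each $O_r(G)$. So $F(G)$ is hypercentral in $H_0$, and $H_0/C_{H_0}(F(G))$ is nilpotent. Since $C_{H_0}(F(G))=Z(F)\le F(G)$, the group $H_0$ is nilpotent. Thus $H=F$.

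So $\mathcal W$ is a faithful family for $\bar G$. By induction, some $W\in\mathcal W$ satisfies $(\mathrm I_h)$, $(\mathrm{II}_h)$ or $(\mathrm{III}_h)$ for $\bar G$.

**Step 2: $W$ is a factor of $\Pi$.** Suppose $(\mathrm I_h)$ holds. By (3), $K_{h-1}\not\le LC_G(L)$ for some component $L$. Choose $V\in\mathcal V$ on which $L$ acts nontrivially. Lemma 4.1 gives $(\mathrm I_{h+1})$ or $(\mathrm{III}_{h+1})$.

Suppose $(\mathrm{II}_h)$ or $(\mathrm{III}_h)$ holds. Proposition 3.4, with $P=\Pi$ and $\Lambda=\operatorname{Irr}(\Pi)$, shows that $K_{h-3}$ acts nontrivially on $C_\Pi(R)$. So $K_{h-3}$ moves a point of $\Omega$ that $R$ also moves. By (3), $K_{h-3}\not\le LC_G(L)$ for a component $L\ne L^\varphi$. By Lemma 4.1(a), $\gamma(K_{h-3})\le K_{h-2}$ is good on some $V\in\mathcal V$. This gives $(\mathrm{III}_{h+1})$.

From now on, $W$ is a factor of $P=P_r$. The group $\tilde G=G/C_F(P)$ acts on $P$, and it is an extension of the $r$-group $O=F/C_F(P)$ by $\bar G$. Let $\Lambda$ be the set of irreducible characters of $P$ occurring in members of $\mathcal V$ of characteristic other than $r$. It is $GR$-invariant, and its kernels intersect trivially.

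**Step 3: $(\mathrm{III}_h)$ holds for $W$.** Let $\bar Q$ and $\theta$ be as in the definition of "good on". Lift $\bar Q$ isomorphically to an $R$-invariant Sylow $q$-subgroup $Q$ of its preimage in $\tilde G$.

Put $X=\tilde K_{h-3}\cap Q$. Since $C_Q(R)$ is a Sylow $q$-subgroup of $C_{OQ}(R)$, the group $X$ is a Sylow $q$-subgroup of the normal subgroup $\tilde K_{h-3}\cap OQ$. So $X$ maps onto $\bar K_{h-3}\cap\bar Q$, and $X\not\le\ker\theta$.

By Proposition 3.4(a), some good $\chi\in\Lambda$ is nontrivial on $[C_P(R),X]$. This subgroup lies in $K_{h-2}$, by Lemma 2.1(a) applied to a $q$-subgroup of $K_{h-3}$ mapping onto $X$. So $(\mathrm{III}_{h+1})$ holds.

**Step 4: $(\mathrm{II}_h)$ holds for $W$.** Let $(\bar x,\bar Q)$ be the special pair. Let $Q_1$ be an $R$-invariant Sylow $q$-subgroup of the preimage of $O_q(\bar G)$ in $\tilde G$. All such subgroups are conjugate under $C_O(R)$. So $\tilde C=C_O(R)U$, where $U=N_{\tilde C}(Q_1)$.

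By Lemma 2.1(c), $U\cap\tilde K_{h-2}$ maps onto $\bar K_{h-2}$. Lift $\bar x$ to $x\in U\cap\tilde K_{h-2}$, and lift $\bar Q$ to $Q\le Q_1$. The isomorphism $Q_1\to O_q(\bar G)$ is $UR$-equivariant, so $(x,Q)$ is special.

By Proposition 3.4(b), some good $\chi\in\Lambda$ is nontrivial on $[C_P(R),x]\le K_{h-2}$. So $(\mathrm{III}_{h+1})$ holds.

**Step 5: $(\mathrm I_h)$ holds for $W$.** Lift the given $t$-group $\bar X$ isomorphically to a Sylow $t$-subgroup $X$ of its preimage in $\tilde K_{h-1}$. Then $[P,X]\ne1$. If $t=2$, the Frattini argument in $\tilde K_{h-2}$ gives a lift $b\in\tilde K_{h-2}$ of $\bar b$ that normalizes $X$, and then $X=[X,b]$.

Suppose $X$ acts nontrivially on $C_P(R)$. Then $Y=[C_P(R),x]\ne1$ for some $t$-element $x\in K_{h-1}$. We have $Y=[Y,x]$, and $Y\le K_h$ by Lemma 2.1(a). So $(\mathrm I_{h+1})$ holds for any $V\in\mathcal V$ on which $Y$ acts nontrivially.

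We may therefore assume that $X$ centralizes $C_P(R)$. We use the following observation.

> **(‡)** Let $x\in X$, and let $P_1\le P$ be $\langle x\rangle R$-invariant. If $[P_1,x^2]\ne1$, or if $[P_1,x]\ne1$ and $C_{P_1}(R)=1$, then $(\mathrm{II}_{h+1})$ holds.

To see this, put $y=x^2$ or $y=x$ respectively. Take a minimal $\langle x\rangle R$-invariant subgroup $Q\le P_1$ with $[Q,y]\ne1$. Then $Q=[Q,y]$, and $y$ centralizes every proper invariant subgroup. So $Q/\Phi(Q)$ is irreducible and $\Phi(Q)\le Z(Q)$. Since $x$ centralizes $C_Q(R)$, the group $R$ acts nontrivially on $Q$. Thus $Q$ and a preimage of $x$ in $K_{h-1}$ form a special pair, and $Q$ acts nontrivially on some $V\in\mathcal V$.

By (‡), we may assume that $X$ induces a group of exponent $2$ on $P$. So $t=2$, and $p$ and $r$ are odd. Let $Q\le P$ be a minimal $X\langle b\rangle R$-invariant subgroup with $[Q,X]\ne1$. As before, $Q=[Q,X]$ and $\Phi(Q)\le Z(Q)$. The group $X$ has no nontrivial fixed points on $Q/\Phi(Q)$. Hence neither has $R$, and $Q=[Q,R]$.

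By Lemma 3.3(a), every nontrivial irreducible character of $Q$ is good. The subgroup $[C_Q(R),b]$ lies in $K_{h-2}\cap Q$. If it is nontrivial, then $(\mathrm{III}_{h+1})$ holds. So assume that $b$ centralizes $C_Q(R)$.

Commutation defines an alternating bilinear map
$$\beta:Q/\Phi(Q)\times Q/\Phi(Q)\to Q'/[Q',R].$$
The target is covered by $C_{Q'}(R)$, so $\beta$ is invariant under $X$, $b$ and $R$.

Let $M$ be an irreducible $XR$-submodule of $Q/\Phi(Q)$. The group $X$ acts on $M$ and on $Mb$ through nontrivial characters $\varepsilon,\varepsilon':X\to\{\pm1\}$. These are distinct, because $X=[X,b]$. Hence $M\cap Mb=0$ and $\beta(M,Mb)=0$, and some $x\in X$ acts as $-1$ on $M\oplus Mb$.

We now find a nonzero $R$-submodule $M_0\le M\oplus Mb$ with $\beta(M_0,M_0)=0$. If $\beta(M,M)=0$, take $M_0=M$. Otherwise $\beta$ has zero radical on the irreducible $R$-module $M$. Taking adjoints then defines an automorphism $*$ of the field $\mathbb F_r[\varphi]\le\operatorname{End}(M)$, with $\varphi^*=\varphi^{-1}$. It has order $2$, since $p$ is odd. The norm map onto its fixed field is surjective, so $\sigma\sigma^*=-1$ for some $\sigma\in\mathbb F_r[\varphi]$. Put $M_0=\{u+u\sigma b:u\in M\}$. Then
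$$\beta(u+u\sigma b,\ v+v\sigma b)=\beta(u,v)+\beta(u,v\sigma\sigma^*)=0.$$

Let $Q_0$ be the preimage of $M_0$ in $Q$, and put $P_1=[Q_0,R]$. This subgroup is $\langle x\rangle R$-invariant and maps onto $M_0$, so $[P_1,x]\ne1$. Moreover
$$C_{P_1}(R)\le P_1'\le Q_0'\le[Q',R],$$
and $R$ is fixed-point-free on $[Q',R]$. So $C_{P_1}(R)=1$, and (‡) gives $(\mathrm{II}_{h+1})$. ∎

**Proof of Theorem A.** First let $A=R$. We may assume $h=h^*(G)\ge2$. Choose an odd prime $t\nmid p|G|$ and form $\hat G=G\wr C_t$, with $R$ acting coordinatewise on the base group and trivially on $C_t$.

For any nontrivial $t'$-group $H$ we have $F^*(H\wr C_t)=F^*(H)^t$, since otherwise $C_t$ would be normal and would centralize the base group. By induction, $F^*_h(\hat G)=G^t$ and $h^*(\hat G)=h+1$.

Apply Proposition 5.1 to $\hat G$ and the family of all irreducible modules in some characteristic not dividing $|\hat GR|$. Each of the three alternatives implies $\gamma^{h-2}(C_{\hat G}(R))\ne1$. Since $C_{\hat G}(R)=C_G(R)\wr C_t$, we get
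$$h-1\le h^*(C_{\hat G}(R))\le h^*(C_G(R))+1 .$$
This is the required bound.

In general, let $A_0\trianglelefteq A$ have prime index. The group $A/A_0$ acts on $C_G(A_0)$ with fixed-point subgroup $C_G(A)$. By induction on $\alpha(A)$ and the prime case,
$$h^*(G)\le h^*(C_G(A_0))+2\alpha(A_0)\le h^*(C_G(A))+2\alpha(A).\qquad∎$$

**Proof of Corollary C.** Let $K=F^*(C_G(\varphi))$, and let $M$ be the soluble radical of $G$. Since $\gamma(K)=1$, Lemma 4.1 shows that $K$ induces inner automorphisms on every component of $G/M$. So $KM/M\le F^*(G/M)$.

Let $x\in K$. We now argue as in [KS]. By [KS, Lemma 2.2], $x$ lies in the Fitting subgroup of $C_M(\varphi)\langle x\rangle=C_{M\langle x\rangle}(\varphi)$. Thompson [Th2] proved that $F(C_H(\varphi))\le F_4(H)$ for soluble $R$-groups $H$. So $x\in F_4(M\langle x\rangle)$, and $[M,x]\le F_4(M)$.

Thus $x$ induces inner automorphisms on all chief factors of $G/F_4(M)$. Its image therefore lies in $F^*(G/F_4(M))$, and $x\in F_5^*(G)$. ∎

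## 6. Proof of Theorem B

We use the following theorem of Liebeck and Saxl [LS]. Suppose a primitive group of degree $n$ has a nontrivial element moving fewer than $n/3$ points. Then the group lies between $\operatorname{Alt}(m)^d$ and $\operatorname{Sym}(m)\wr\operatorname{Sym}(d)$, with $m\ge5$. Its action is the product action on $d$-tuples of subsets of $\{1,\dots,m\}$ of a fixed size.

**Lemma 6.1.** *Let $p$ be odd and let $G$ be an $R$-group. Let $GR$ act on a finite set, with $G$ acting faithfully. Let $K$ consist of the elements of $C=C_G(R)$ that fix every point moved by $R$. Then $K$ is subnormal in $G$.*

*Proof.* By induction on $|G|$, we may assume $G=\langle K^G\rangle$. It suffices to show that $G$ is trivial on each $GR$-orbit on which $R$ is nontrivial, since then $[G,R]=1$ and $K=G$.

Suppose $G$ and $R$ are both nontrivial on an orbit $\Delta$. Then $K$ is nontrivial on $\Delta$. So $R$ fixes a point of $\Delta$, and $G$ is transitive on $\Delta$. Let $\Sigma$ be a system of $n>1$ blocks on which $GR$ is primitive. The group $K$ is nontrivial on $\Sigma$, and it fixes every block containing a point moved by $R$.

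If $R$ were trivial on $\Sigma$, then $C$ would be transitive on $\Sigma$. Every block would then contain a point moved by $R$, which is impossible. So $R$ fixes exactly $f$ blocks, where $1\le f<n$, and $K$ moves only blocks fixed by $R$.

Let $T$ be the stabilizer in $G$ of an $R$-fixed block. By coprime action, $f=|C:C_T(R)|$. For a prime $s$, take $R$-invariant Sylow $s$-subgroups $T_s\le G_s$ of $T$ and $G$. The $s$-part of $f$ is $|C_{G_s}(R):C_{T_s}(R)|\le|G_s:T_s|$. Hence $f$ divides $n$. Since $n\equiv f\not\equiv0\pmod p$, we get $n/f\ge p+1\ge4$.

So the Liebeck–Saxl theorem applies to $\Sigma$. The perfect group $\operatorname{Alt}(m)^d$ lies in the image of $G$, so $p>m$. Hence $\varphi$ permutes some $p\ge3$ of the coordinates cyclically.

Let $g\in K$ move a tuple $\sigma$. Then $\varphi$ fixes $\sigma$. Call two tuples adjacent if they differ in exactly one coordinate. Every neighbour of $\sigma$ that differs from it in one of those $p$ coordinates is moved by $\varphi$, and so is fixed by $g$. Since $p\ge3$, the only common neighbour of all these tuples is $\sigma$. So $g$ fixes $\sigma$, a contradiction. ∎

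**Proof of the inequality.** We may assume that $G$ is nonsoluble. Then $A$ has odd order and is soluble. As in Theorem A, it suffices to treat $A=R$.

Let $l=\lambda(G)$. Define the series
$$1\le M_l<N_l\le M_{l-1}<\dots\le M_1<N_1\le G$$
as follows. The subgroup $M_l$ is the soluble radical of $G$, the factor $U_i=N_i/M_i$ is the socle of $G/M_i$, and $M_{i-1}/N_i$ is the soluble radical of $G/N_i$.

Put $J_{-1}=C=C_G(R)$. For $n\ge0$, let $J_n$ be the smallest normal subgroup of $C$ with $\lambda(C/J_n)\le n$. These subgroups are compatible with quotients, and they have the following property.

> **(4)** Let $D$ be a nonabelian simple subnormal subgroup of a quotient $\bar C$. If $\bar J_n$ does not normalize $D$, then $D\le\bar J_{n+1}$.

This is clear for $n=-1$. If it fails for some $n\ge0$, factor out $\bar J_{n+1}$ and then the soluble radical. The conjugates of $D$ remain distinct simple subnormal subgroups. But $J_n$ now maps into the socle, which normalizes each of them. This proves (4).

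We show by induction on $i$ that, for $1\le i\le l$, one of the following holds:

- $(a_i)$ $J_{i-1}$ acts nontrivially on $U_i$;
- $(b_i)$ $J_{i-2}$ acts nontrivially on $[U_i,R]$.

Note that $[U_i,R]$ is the product of the simple factors of $U_i$ not centralized by $R$.

If $[U_1,R]=1$, then $J_0$ covers $U_1$, and $(a_1)$ holds. Otherwise $R$ has nontrivial fixed points in the centreless group $[U_1,R]$, because a group with a fixed-point-free automorphism of prime order is nilpotent [Th1]. Then $(b_1)$ holds.

Let $i<l$, and let $\Omega$ be the set of simple factors of $U_{i+1}$. By Schreier's conjecture, the kernel of $G$ on $\Omega$ lies in $M_i$.

Assume $(a_i)$. Then $J_{i-1}$ moves some $S\in\Omega$. If $R$ centralizes $S$, then (4) gives $(a_{i+1})$. Otherwise $(b_{i+1})$ holds.

Assume $(b_i)$, and suppose that $J_{i-2}$ fixes every point of $\Omega$ moved by $R$. By Lemma 6.1, its image in $G/M_i$ lies in a subnormal subgroup centralized by $R$. That subgroup contains no simple factor of $[U_i,R]$, so it centralizes $[U_i,R]$. This contradicts $(b_i)$. Hence $J_{i-2}$ moves some $S\in\Omega$ with $S^\varphi\ne S$. By Lemma 2.3 and (4), $J_{i-1}$ covers $D_S\le[U_{i+1},R]$. So $(b_{i+1})$ holds.

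Taking $i=l$ gives $J_{l-2}\ne1$. Therefore $\lambda(C)\ge l-1$. ∎

**Sharpness.** Let $G_0$ be any group, and put $A_0=1$. Given $G_{i-1}$ and $A_{i-1}$, choose a prime $p_i>\max(3,|G_{i-1}|,|A_{i-1}|)$, and put $S_i=\mathrm{PSL}_2(2^{p_i})$. Every prime divisor of $|S_i|$ other than $2$ and $3$ is congruent to $1$ modulo $p_i$.

Let $G_i=S_i\wr G_{i-1}$ be the regular wreath product, on which $A_{i-1}$ acts naturally. Let $\varphi_i$ act as the field automorphism on every coordinate of the base group, and trivially on $G_{i-1}$. Then $A_i=A_{i-1}\times\langle\varphi_i\rangle$ acts coprimely on $G_i$.

The group $C_{G_i}(A_i)$ is an extension of a direct power of $\mathrm{PSL}_2(2)\cong\operatorname{Sym}(3)$ by $C_{G_{i-1}}(A_{i-1})$. Hence
$$\alpha(A_i)=i,\qquad\lambda(C_{G_i}(A_i))=\lambda(G_0),\qquad\lambda(G_i)=\lambda(G_0)+i .$$
This completes the proof of Theorem B. ∎
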